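\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CN}{\mathcal{N}}
\renewcommand{\phi}{\varphi}

\title[Densities of Dickson tuples]{Densities of Dickson $m$-tuples, by the deletion method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granville, Kane, Koukoulopoulos and Lemke Oliver found, to within a factor $(\log 2m)^{O(m)}$, how large a density of Dickson $m$-tuples is forced by the Zhang-Maynard-Tao theorem. We give a short elementary proof of their result, in its full range of uniformity, which also reduces this factor to $e^{O(m)}$.
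\end{abstract}

\maketitle

\section{Introduction and statement of results}

Which patterns occur infinitely often in the primes? A tuple $(h_1,\dots,h_k)$ of distinct integers is called a \emph{Dickson $k$-tuple} if infinitely many of its translates consist only of primes; the twin prime conjecture asks whether $(0,2)$ is one. Such a tuple has to be \emph{admissible}, meaning that it misses a residue class modulo every prime, and the Hardy-Littlewood conjecture predicts that nothing more is required.

A weak form of this prediction is now a theorem. Zhang \cite{zhang} for $m=2$, and then Maynard \cite{maynard} and Tao for all $m$, showed that some $m$ entries of any admissible $k$-tuple form a Dickson $m$-tuple, once $k$ is large enough in terms of $m$. The Polymath project \cite{polymath} obtained $k=50$ for $m=2$, and in general $k=e^{O(m)}$ suffices.

Granville, Kane, Koukoulopoulos and Lemke Oliver \cite{gkkl} asked how many Dickson $m$-tuples this statement alone provides. In their terminology, a set $A\subset\Z^m$ is \emph{$(m,k)$-plausible} if:
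\begin{itemize}
\item $A$ is preserved by adding the same integer to every coordinate;
\item $A$ is preserved by permuting the coordinates;
\item every admissible $k$-tuple has $m$ distinct entries that form an element of $A$.
\end{itemize}
The quantity to be estimated is then
\[
\delta(m,k)=\inf\left\{\liminf_{N\to\infty}\frac{|A\cap[-N,N]^m|}{(2N)^m}:\ A\text{ is $(m,k)$-plausible}\right\},
\]
and their main result \cite[Theorem 1.2]{gkkl} reads as follows.

\begin{theorem}[Granville, Kane, Koukoulopoulos, Lemke Oliver]\label{thm:gkkl}
Uniformly for $k\ge m\ge1$,
\[
\delta(m,k)=\frac{(\log 2m)^{O(m)}}{\left(\frac km\log\log\frac{3k}{m}\right)^{m-1}}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof. The argument leads directly to a sharper estimate, which determines the order of magnitude of $\delta(m,k)^{1/(m-1)}$.

\begin{theorem}\label{thm:sharp}
Uniformly for $k\ge m\ge2$,
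\[
\delta(m,k)=\frac{e^{O(m)}}{\left(\frac km\log(m+\log k)\right)^{m-1}}.
\]
\end{theorem}

The difficulty lies in the lower bound. In \cite[Section 3]{gkkl} it is proved by sampling integers with no prime factor up to $k$, and it takes three steps: an application of the Lov\'asz Local Lemma, a large deviation estimate for the singular series of a random $m$-tuple, and a count over translation classes. The second step is the longest, as the exceptional probability must be brought below $1/\binom{k-1}{m-1}$ uniformly in $m$ and $k$.

We keep the idea of sampling from a sifted set, but we impose a condition on \emph{pairs} only. Among $2k$ sampled integers, it is likely that every difference has $O(\log k)$ prime factors up to $k$, by Markov's inequality and one exactly computed expectation. This bounds the singular series of all the $m$-element subsets at once, so no large deviation estimate for $m$-tuples is needed. Deleting points one at a time takes the place of the Local Lemma, and shifting the sifted set at random takes the place of the translation classes.

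The individual devices are familiar. The deletion method is the one used by Spencer \cite{spencer} for Tur\'an's problem in hypergraphs (see also \cite[Chapter 3]{as}). A randomly shifted sieve is a standard way to realize the singular series as a probability, as in \cite{bft}, and we bound that series by the classical argument for $n/\phi(n)\ll\log\log n$ \cite[Theorem 328]{hw}. The upper bound is the pigeonhole construction of \cite[Lemma 3.1]{gkkl}. To reach Theorem \ref{thm:sharp} we merely drop the inadmissible tuples from it, and count what is left as in \cite[Section 4]{gkkl}.

For $m=2$ much more is known: Li and Ma \cite{lima} have recently proved that $1/\delta(2,k)$ is the largest $q$ with $\phi(q)<k$. Their proof, which involves invariant means, moment estimates and a computation, concerns that case only. For each fixed $m$ they conjecture an asymptotic formula as $k\to\infty$, and in Section \ref{sec:fixed} we note that our argument gives the lower bound in this conjecture.

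\section{Proof of Theorems \ref{thm:gkkl} and \ref{thm:sharp}}\label{sec:proof}

The letter $p$ denotes a prime, and all implied constants in this section are absolute. The only facts we need about the distribution of primes are the estimates of Chebyshev and Mertens \cite[Theorems 415 and 429]{hw}:
\[
\prod_{p\le z}p\le 4^z\quad(z\ge0),
\qquad
\prod_{p\le y}\left(1-\frac1p\right)^{-1}\sim e^\gamma\log y\quad(y\to\infty).
\]
In particular, the second product is $\asymp\log y$ for all $y\ge2$.

The only $(1,k)$-plausible set is $\Z$, so $\delta(1,k)=1$, which is Theorem \ref{thm:gkkl} for $m=1$. From now on let $k\ge m\ge2$, and put $L=\log(m+\log k)$. Since $1<\log\frac{3k}m\le m+\log k\le 2m\log\frac{3k}m$, we have
\[
\log\log\frac{3k}{m}\le L\ll(\log 2m)\log\log\frac{3k}{m}.
\]
Moreover $e^{O(m)}=(\log 2m)^{O(m)}$, because $\log 2m\ge\log4>1$. So it suffices to prove Theorem \ref{thm:sharp}. We first dispose of the upper bound.

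\begin{lemma}\label{lem:upper}
We have $\delta(m,k)\le e^{O(m)}(kL/m)^{-(m-1)}$.
\end{lemma}

\begin{proof}
Let $u=(k-1)/(m-1)\ge k/m$, let $z=\log u/\log 4$, and let $P=\prod_{p\le z}p\le u$. Take $q$ to be the largest of $P,2P,4P,\dots$ for which $\phi(q)\le u$. Then $2\phi(q)\ge\phi(2q)>k/m$.

Let $A$ be the set of admissible $m$-tuples whose entries are all congruent modulo $q$. An admissible $k$-tuple occupies at most $\phi(q)$ classes modulo $q$, and $k>(m-1)\phi(q)$, so one class contains $m$ of its entries. These form an element of $A$. Hence $A$ is $(m,k)$-plausible.

The proportion of $m$-tuples that miss some class modulo $p$ is at most $p(1-1/p)^m$. Put $M=\max\{m,z\}$, so that every prime $p\le M$ either divides $q$ or is at most $m$. By the Chinese Remainder Theorem, the density of $A$ is at most
\[
\frac1{q^{m-1}}\prod_{\substack{p\le m\\ p\nmid q}}p\left(1-\frac1p\right)^m
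\le\frac{4^m}{\phi(q)^{m-1}}\prod_{p\le M}\left(1-\frac1p\right)^{m-1}
\le\frac{e^{O(m)}}{(\frac km\log M)^{m-1}}.
\]
Finally, $\log k\le\log m+z\log4\le3M$, so $L\le\log 4M\le3\log M$.
\end{proof}

For the lower bound, let $R=\prod_{p\le k}p$, let $x$ be a positive multiple of $R$, and let $I=(-x,x]\cap\Z$. Choose a residue $s$ modulo $R$ uniformly at random. Given $s$, choose $n_1,\dots,n_{2k}$ independently and uniformly from
\[
\CN_s=\{n\in I:\ (n+s,R)=1\},
\]
a set with exactly $2x\phi(R)/R$ elements. Any $k$ distinct elements of $\CN_s$ form an admissible tuple, since they miss the class $-s$ modulo each $p\le k$ and are too few to cover all classes modulo a larger prime.

Call a tuple \emph{$w$-typical} if its entries are distinct and the difference of any two of them is divisible by at most $w$ primes $p\le k$. Note that this property passes to subtuples.

\begin{lemma}\label{lem:typical}
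Let $w>0$ and $y\ge2$.
\begin{enumerate}
\item[(a)] The probability that $(n_1,\dots,n_{2k})$ is not $w$-typical is at most $2k^3/2^{w}+k^3/x$.
\item[(b)] For every $w$-typical $\mathbf h\in I^m$,
\[
\P\big((n_1,\dots,n_m)=\mathbf h\big)\le\frac1{(2x)^m}\Bigg(e^{m^2w/y}\prod_{p\le y}\left(1-\frac1p\right)^{-1}\Bigg)^{m-1}.
\]
\end{enumerate}
\end{lemma}

We first show how the lower bound follows, and then verify the lemma.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Let $A$ be $(m,k)$-plausible. Define $w$ by $2^w=k^6$, put $y=m^2w$, so that $\log y\ll L$, and suppose that $x\ge4k^3$. Let $Y$ count the choices of indices $i_1<\dots<i_m$ for which $(n_{i_1},\dots,n_{i_m})$ is a $w$-typical element of $A$.

By Lemma \ref{lem:typical}(a), the tuple $(n_1,\dots,n_{2k})$ is $w$-typical with probability at least $1/2$, and in that event $Y\ge k$. Indeed, as long as $k$ of the $n_i$ remain, we can find $m$ of them that form an element of $A$, and then delete one of these $m$. We can do this $k$ times, and we never find the same subset twice. Thus $\E Y\ge k/2$.

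On the other hand, each $(n_{i_1},\dots,n_{i_m})$ has the same distribution as $(n_1,\dots,n_m)$. So Lemma \ref{lem:typical}(b) and Mertens' estimate give, for an absolute constant $C$,
\[
\frac k2\le\E Y\le\binom{2k}{m}\frac{|A\cap I^m|}{(2x)^m}\,(CL)^{m-1}.
\]
Since $\binom{2k}m\le(2ek/m)^m$, it follows that
\[
\frac{|A\cap I^m|}{(2x)^m}\ge\frac{m}{4e}\left(\frac{m}{2eCkL}\right)^{m-1}.
\]
To finish, take $x=R\lfloor N/R\rfloor$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
(a) Fix $s$ and $i\ne j$, and let $\omega$ be the number of primes $p\le k$ dividing $n_i-n_j$. The residues of $n_i+s$ and $n_j+s$ are independent and uniform among the reduced classes modulo $R$. By the Chinese Remainder Theorem, the events $p\mid n_i-n_j$ for $p\le k$ are therefore independent, with probabilities $1/(p-1)$. Hence
\[
\E\,2^\omega=\prod_{p\le k}\left(1+\frac1{p-1}\right)=\frac R{\phi(R)}\le\prod_{n=2}^k\frac n{n-1}=k,
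\]
and Markov's inequality gives $\P(\omega>w)\le k/2^w$. Also $\P(n_i=n_j)=1/|\CN_s|\le k/(2x)$. Now sum over the $\binom{2k}2\le2k^2$ pairs, and average over $s$.

(b) Let $\nu_p$ be the number of classes modulo $p$ occupied by $\mathbf h$. The entries of $\mathbf h$ all lie in $\CN_s$ with probability $\prod_{p\le k}(1-\nu_p/p)$, and when they do, $\mathbf h$ is selected with probability $|\CN_s|^{-m}$. Therefore
\[
\P\big((n_1,\dots,n_m)=\mathbf h\big)=\frac1{(2x)^m}\prod_{p\le k}\left(1-\frac{\nu_p}p\right)\left(1-\frac1p\right)^{-m}.
\]
A factor with $\nu_p=m$ is at most $1$, by Bernoulli's inequality. Each of the other primes $p\le k$ divides a difference of two entries of $\mathbf h$, so there are at most $m^2w/2$ of them, and each contributes at most $(1-1/p)^{-(m-1)}$ because $\nu_p\ge1$. For those exceeding $y$ we have $(1-1/p)^{-1}\le1+2/p\le e^{2/y}$, and the stated bound follows.
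\end{proof}

\begin{remark}
The proof of the lower bound makes no use of translation invariance. Theorem \ref{thm:sharp} thus remains true if the first condition in the definition of a plausible set is dropped.
\end{remark}

\section{A sharper lower bound for fixed $m$}\label{sec:fixed}

Consider the $m$-uniform hypergraphs on $n$ vertices in which every $k$ vertices contain an edge, and let $t(k,m)$ be the limit of their least edge density as $n\to\infty$. Li and Ma \cite[Section 1]{lima} conjecture that $\delta(m,k)\sim t(k,m)/(e^\gamma\log\log k)^{m-1}$ for each fixed $m\ge2$. One half of this follows from another choice of parameters in Lemma \ref{lem:typical}. We do not prove the matching upper bound.

\begin{proposition}
If $m\ge2$ is fixed and $k\to\infty$, then
\[
\delta(m,k)\ge(1+o(1))\frac{t(k,m)}{(e^\gamma\log\log k)^{m-1}}.
\]
\end{proposition}

\begin{proof}
Let $A$ be $(m,k)$-plausible. For every $s$, the $m$-element subsets of $\CN_s$ that belong to $A$ form a hypergraph of the above kind. So $(n_1,\dots,n_m)\in A$ with probability at least $t(k,m)-o_{x\to\infty}(1)$. Averaging over the $k$-element sets of vertices shows that $t(k,m)\ge1/\binom km\ge k^{-m}$. Hence, if $2^w=k^{m+4}$, then by Lemma \ref{lem:typical}(a) the tuple $(n_1,\dots,n_m)$ is a $w$-typical element of $A$ with probability at least $(1-2/k)\,t(k,m)-o_{x\to\infty}(1)$. Applying Lemma \ref{lem:typical}(b) with $y=w\log w$, and letting $x\to\infty$ as before, we obtain
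\[
\delta(m,k)\ge\left(1-\frac2k\right)t(k,m)\Bigg(e^{-m^2/\log w}\prod_{p\le y}\left(1-\frac1p\right)\Bigg)^{m-1}.
\]
As $k\to\infty$ we have $w\to\infty$ and $\log y\sim\log\log k$, so Mertens' estimate gives the result.
\end{proof}

\end{document}
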